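# A short entropy proof of the Katz–Tao Kakeya bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove all three parts of the main theorem of Katz and Tao's *New bounds for Kakeya problems*, in every dimension. Each part follows by iterating one entropy inequality for a random line with a random point on it, starting from a trivial bound. The Minkowski bound comes out for Hausdorff dimension at no extra cost.

## 1. Introduction

A *Kakeya set* in $\mathbb R^n$ contains a unit segment in every direction. For $\omega\in S^{n-1}$, let $\mathcal K_\delta f(\omega)$ be the supremum of the averages of $|f|$ over tubes of length $1$ and width $\delta$ parallel to $\omega$.

**Theorem 1.** *Let $n\ge2$, let $E\subset\mathbb R^n$ be a Kakeya set, and let $\alpha=1.67513\ldots$ be the root of $\alpha^3-4\alpha+2$ in $(1,2)$.*

*(a) $\dim_H E\ge 1+(n-1)/\alpha$. Hence the same bound holds for the lower and upper Minkowski dimensions.*

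*(b) $\dim_H E\ge(2-\sqrt2)(n-4)+3$.*

*(c) For every $\varepsilon>0$ and $0<\delta\ll1$,*
$$\|\mathcal K_\delta f\|_{n+3/4}\le C_{n,\varepsilon}\,\delta^{-\frac{3(n-1)}{4n+3}-\varepsilon}\,\|f\|_{(4n+3)/7}.$$

### Previous work

Katz and Tao [8] proved this theorem, with Minkowski dimension in (a), building on Wolff [17], Bourgain [2] and their own paper [7]. Bloom observed that (a) extends to Hausdorff dimension by way of the Leng–Sah–Sawhney bounds for Szemerédi's theorem; see [13]. Oberlin [10] extended (c) to the X-ray transform for $n\ge6$. Hickman–Rogers–Zhang [6] and Zahl [18] improved (c) using polynomial methods.

Wang and Zahl [15] proved the Kakeya set conjecture in $\mathbb R^3$. In October 2026 OpenAI released a proof of the local smoothing conjecture in all dimensions [11]; see also the exposition [16]. That conjecture implies the Kakeya conjectures, so no numerical record is claimed here. I have not examined that proof in detail and use nothing from it. The argument below needs no Fourier analysis or algebraic geometry.

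### What is new

The contribution is the proof. Apart from textbook analysis and entropy, it quotes only Córdoba's planar estimate, and only for (c) with $n=2$. It replaces the main technical steps of [8] as follows.

| Part | Steps in [8] | Replacement |
|---|---|---|
| (a) | A tree of slope triples, the "uniform/chunky" dichotomy, repeated refinements | The two angles of a random path of three lines have the same law |
| (b) | A near-extremal example, removal of heavy balls, direction sets of fractional dimension, random rotations, rescaling | One random interval |
| (c) | Restricted weak type, the two-ends reduction, a case split on density, selection of six slices, Wolff's theorem for $n\le8$ | All time gaps that occur have the same expected logarithm |

The geometry (pivots, corners, the lift to one higher dimension) and the iteration scheme are Katz and Tao's. The entropy form of sum-difference problems is due to Ruzsa; see [5, 9, 13]. Keeping track of parallel lines follows [10, 12], and working without discretization in Section 3 follows [10]. The passage from entropy to norms is the usual duality, as in [3]. Section 6 uses entropy versions of the Córdoba–Wolff hairbrush argument [4, 17] and of the Whitney decomposition in [14].

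## 2. The pivot

We write $H$ for Shannon entropy and $h$ for differential entropy. We use the chain rule, the fact that conditioning does not increase entropy, and the change of variables formula $h(\Phi(Y))=h(Y)+\mathbb E\log|\det D\Phi(Y)|$ for injective $\Phi$. We also use Gibbs' inequality: for any weight $\psi\ge0$,
$$h(Y)\le\log\int\psi-\mathbb E\log \psi(Y),$$
and likewise for $H$, with a sum in place of the integral.

Put $d=n-1$ and call the first coordinate of $\mathbb R^{1+d}$ *time*. A *line* is a pair $L=(A,V)\in\mathbb R^d\times\mathbb R^d$, with $L(t)=(t,A+tV)$.

Suppose $L_1$ and $L_2$ meet at the point $O$, at time $T_0$. Take points
$$Q=L_1(U),\qquad P_1=L_1(T_1),\qquad P_2=L_2(T_2),$$
with the four times distinct. Put
$$r=\frac{T_1-U}{T_1-T_0},\qquad \sigma=r\,(T_2-T_0).$$
Since $Q=(1-r)P_1+rO$, the *pivot* $z$ has two descriptions:
$$z:=Q+\sigma\,(1,V_2)=(1-r)P_1+rP_2. \tag{1}$$
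Write
$$W=(L_1,L_2,T_0,U),\qquad Z=(T_0,U,z).$$
The time coordinate of $z$ is $U+\sigma$, so $Z$ determines $\sigma$. We need two facts.

**(F1)** Given $z$ and $\sigma$, the point $Q$ and the slope $V_2$ determine each other. So $(L_2,Z)$ determines $O$ and $Q$, and hence $L_1$. Thus $(L_2,Z)$ and $(W,\sigma)$ determine each other.

**(F2)** Given $T_0,U,T_2$, the number $\sigma$ is a Möbius function of $T_1$, with derivative $(U-T_0)(T_2-T_0)/(T_1-T_0)^2$. By (1), it follows that $(P_2,Z)$ and $(P_1,P_2,T_0,U)$ determine each other.

**The random angle.** Let $(L,T)$ be a random line and time, with point $P=L(T)$. Make the following draws, each independent of the earlier ones given its stated condition.

1. Draw a copy $(L_1,T_0)$ of $(L,T)$, and call its point $O$.
2. Draw $L_2$ from the law of $L$ given $P=O$.
3. Draw $U$ and $T_1$ from the law of $T$ given $L=L_1$. Draw $T_2$ from the law of $T$ given $L=L_2$.

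Each of the two lines, paired with any one of its times, has the law of $(L,T)$. In each of the three arguments, we apply a known inequality conditionally on a pivot and obtain a better one.

## 3. The maximal function

In this section a *configuration* is a bounded random vector $(L,T)$, with $T\in[0,1]$, that has a density of finite entropy. Put
$$v=h(V),\quad u=h(A\mid V),\quad \tau=h(T\mid L)\le0,\quad e=h(P),\quad m=h(V\mid P).$$
The map $(L,T)\mapsto(P,V)$ preserves volume, so
$$e+m=v+u+\tau=h(L,T). \tag{2}$$
All five quantities are bounded above, so all are finite. Write $x\lessapprox y$ if $x\le y+\varepsilon|\tau|+C_\varepsilon$ for every $\varepsilon>0$, with $C_\varepsilon$ independent of the configuration.

**Proposition 2.** *Let $1/d\le\kappa\le1$. Suppose every configuration satisfies*
$$m\lessapprox\kappa v+(1-\kappa)(u-d\tau). \tag{3}$$
*Then (3) also holds with $\kappa$ replaced by $(1+\kappa)/(3+\kappa)$.*

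**Proof.** Draw the random angle. The gaps $T_1-T_0$, $T_2-T_0$, $U-T_0$ and $T_1-U$ have the same law, since each is the difference of two conditionally independent times on one line. Let $G$ be any one of them, and put $R=\mathbb E\log|G|\le0$. Then $\mathbb E\log|\sigma|=R$ as well.

We have $\tau\le h(G)$. Gibbs' inequality with weight $|y|^{-1/2}$ on $[-1,1]$ gives $h(G)\le\log4+R/2$. Hence $|R|=O(1+|\tau|)$. The weight $|y|^{-1}\exp(-\varepsilon|\log|y||)$ on $\mathbb R$ has integral $4/\varepsilon$, and Gibbs' inequality with this weight gives
$$\tau\le h(G)\lessapprox R,\qquad h(\sigma)\lessapprox R. \tag{4}$$

The vector $\Omega=(O,V_1,V_2,U,T_1,T_2)$ has entropy $e+2m+3\tau$. By (F1) and (F2), the map $\Omega\mapsto(Z,L_2,T_2)$ is injective almost everywhere. Its Jacobian is a product of powers of the gaps, so $h(Z,L_2,T_2)$ is finite. Also $h(Z)<\infty$, because $\mathbb E\log(2+|Z|)<\infty$. So the law of $(L_2,T_2)$ given $Z$ is almost surely a configuration. We estimate the four terms of (3) for it.

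*The term $u$.* Clearly $h(A_2\mid V_2,Z)\le u$.

*The term $v$.* Write $Q=(U,X)$. By (1), and since $h(U)\ge\tau$,
$$h(V_2\mid Z)=h(X\mid Z)-dR\le h(X\mid U)-dR\le e-\tau-dR.$$

*The term $\tau$.* The logarithm of the absolute derivative in (F2) has mean zero. So $h(T_2,\sigma\mid W)=h(T_2,T_1\mid W)=2\tau$. By (F1) and (4),
$$0\ge h(T_2\mid L_2,Z)=2\tau-h(\sigma\mid W)\gtrapprox2\tau-R.$$
In particular this term is $O(1+|\tau|)$, so the averaged error in (3) is of the permitted form.

*The term $m$.* The map $\Omega\mapsto(V_2,P_1,P_2,T_0,U)$ has Jacobian $|T_1-T_0|^d$. Also $h(P_1,P_2,T_0,U)\le2e+2h(G)$. By (F2) and (4),
$$h(V_2\mid P_2,Z)=h(\Omega)+dR-h(P_1,P_2,T_0,U)\gtrapprox2m-e+3\tau+(d-2)R.$$

Apply (3) conditionally on $Z$ and average. The four estimates give
$$2m-e+3\tau+(d-2)R\lessapprox\kappa(e-\tau-dR)+(1-\kappa)(u-2d\tau+dR).$$
Eliminating $e$ by (2), we get
$$(3+\kappa)m\lessapprox(1+\kappa)v+2(u-d\tau)+2(\kappa d-1)(\tau-R).$$
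The last term is $\lessapprox0$ by (4), since $\kappa d\ge1$. ∎

**Proof of Theorem 1(c).** For $n=2$, interpolate Córdoba's bound $\|\mathcal K_\delta\|_{2\to2}\le C\sqrt{\log(1/\delta)}$ (see [4, 1]) with the trivial bound $\|\mathcal K_\delta\|_{1\to\infty}\le C/\delta$.

Now let $d\ge2$. Inequality (3) holds for $\kappa=1$, because $m\le v$. Two applications of Proposition 2 give $\kappa=1/2$ and then $\kappa=3/7$. Put
$$p_0=1+(1-\kappa)d=\frac{4n+3}7,\qquad p=p_0+\varepsilon,\qquad q=\frac p{1-\kappa}.$$
By (2), inequality (3) gives
$$e\ge(1-\kappa)v+\kappa u+p\tau-C_\varepsilon. \tag{5}$$
We claim that
$$\|\mathcal K_\delta f\|_q\le C_\varepsilon\,\delta^{-\kappa d/p}\|f\|_p. \tag{6}$$

By rotation, it suffices to treat directions $(1,V)$ with $|V|\le1$. A tube meets $O(1)$ of the slabs $j\le t<j+1$, and $q\ge p$, so we may assume that $f$ is supported in $0\le t\le1$. We may also take $f\ge0$ bounded, with bounded support and $\|f\|_p=1$. After choosing a nearly optimal tube in each direction and dualizing, we must bound $\delta^{-d}I$, where
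$$I=\int_{|V|\le1}\int_{|A-a(V)|\le C\delta}\int_0^1\varphi(V)\,f(t,A+tV)\,dt\,dA\,dV.$$
Here $a$ and $\varphi\ge0$ are bounded and measurable, and $\|\varphi\|_{q'}=1$.

If $I>0$, the integrand divided by $I$ is the density of a configuration, and this configuration has $u\le d\log\delta+C$. Use Gibbs' inequality with the weights $\varphi^{q'}$ and $f^p$, and then (5):
$$\begin{aligned}\log I&=v+u+\tau+\mathbb E\log\varphi(V)+\mathbb E\log f(P)\\&\le \frac vq+u+\tau-\frac ep\ \le\ \Big(1-\frac\kappa p\Big)u+C_\varepsilon .\end{aligned}$$
This proves (6).

Finally, let $f_\delta(x)$ be the average of $|f|$ over $B(x,\delta)$. Then $\mathcal K_\delta f\le C\mathcal K_\delta f_\delta$, and Young's inequality gives $\|f_\delta\|_p\le C\delta^{-n\varepsilon}\|f\|_{p_0}$. Apply (6) to $f_\delta$. Since $q\ge n+3/4$ and $\kappa d/p\le3(n-1)/(4n+3)$, part (c) follows. ∎

*Remark.* For $n\ge4$ the iteration continues indefinitely, and $\kappa\to\sqrt2-1$. So (6) also gives the maximal estimate at $p=1+(2-\sqrt2)(n-1)$, which goes beyond [8] and lies within the range of [6, 18].

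## 4. Configurations on a grid

Let $N=2^k$ with $k\ge2$, and put $\delta=1/N$ and $\Lambda=\log N$. Let $[x]$ denote coordinatewise rounding down to $\delta\mathbb Z$. **From now on, real quantities are rounded whenever we take their entropy or condition on them.**

A *grid configuration* is a finitely valued random pair $(L,T)$ with coordinates in $\delta\mathbb Z$ and $0\le T<1$. Its point is $P=[L(T)]$. The random angle is drawn as before, with all points rounded in this way. We now write
$$g=H(L),\qquad m=H(L\mid P),\qquad s=g-m,\qquad u=H(L\mid V).$$
Since $H(P)=s+H(T\mid L)$, we have
$$H(P)\le s+\Lambda,\qquad H(P\mid T)\le s. \tag{7}$$

Define the *defect*
$$\Delta=\big(\Lambda-H(T\mid L)\big)+\mathbb E\log(2+|L|)+\log k.$$
Write $x\preceq y$ for $x\le y+C\Delta$, where $C$ does not depend on $k$ or on the configuration. In the application, $\Delta=O(\log k)$, which is negligible compared with $\Lambda$.

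An inequality of this kind for grid configurations may be applied conditionally on a variable $Y$ and averaged, provided that $H(T\mid L,Y)\succeq\Lambda$. Indeed, the average conditional defect is then $O(\Delta)$.

**Lemma 3.** *Let $K\ge2$ be a random power of $2$ with $\mathbb E\log K\preceq0$. Let $X\in\mathbb R^j$ satisfy $|X-F(Y,K)|\le K^{O(1)}\eta$ for some function $F$, where $\eta=\eta(Y)\ge\delta$. Then $H(X\mid Y)\preceq j\,\mathbb E\log(\eta/\delta)$.*

**Proof.** Gibbs' inequality with weight $1/K$ gives $H(K)\le\mathbb E\log K$. Given $Y$ and $K$, there are at most $K^{O(1)}(\eta/\delta)^j$ values of $[X]$. ∎

**Rounding is harmless.** Call a drawn time *fresh* if its entropy, given everything drawn earlier, is $\succeq\Lambda$. The times $U,T_1,T_2$ are fresh. If $t'$ is fresh and $t$ was drawn earlier, Gibbs' inequality with weight $(\delta+|x|)^{-1/2}$ gives
$$\Lambda\preceq H(t'-t)\le\Lambda+O(1)+\tfrac12\,\mathbb E\log(\delta+|t'-t|).$$
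Let $K$ be the least power of $2$ that exceeds $2+|L_i|$ for each line drawn and $2/(\delta+|t'-t|)$ for each such pair of times. It follows that $\mathbb E\log K\preceq0$.

From now on, "$Y$ *determines* $X$" means $H(X\mid Y)\preceq0$. This relation is transitive. Every geometric formula we use is rational, and its denominators are products of powers of time gaps. Each such formula gives a determination, by Lemma 3 with $\eta=\delta$. To see this, fix a small constant $\varepsilon_0>0$.

- Where $K\le N^{\varepsilon_0}$, the formula amplifies rounding errors by at most $K^{O(1)}$.
- Where $K>N^{\varepsilon_0}$, take $F=0$. All our variables have size at most $K^{O(1)}$, and $1\le K^{1/\varepsilon_0}\delta$. This case includes coinciding times, where we give $r$, $\sigma$ and their analogues the value $1$.

In particular, (F1) and (F2) remain valid. Lemma 3 with $\eta=1$ also shows that any scalar of size $K^{O(1)}$, such as $r$ or $\sigma$, has entropy $\preceq\Lambda$.

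Finally, freshness of $U,T_1,T_2$ gives
$$H(W,T_1,T_2)\succeq g+m+4\Lambda,\qquad H(T_2\mid W,\sigma)\succeq\Lambda. \tag{8}$$
The first bound is the chain rule. For the second, (F2) gives $H(T_2,\sigma\mid W)\succeq H(T_1,T_2\mid W)\succeq2\Lambda$, and we subtract $H(\sigma)\preceq\Lambda$.

## 5. Three lines

**Proposition 4.** *Let $0\le\kappa\le1$. Suppose $m\preceq\kappa g$ for all grid configurations in which $L$ is a function of $V$. Then the same holds with $\kappa$ replaced by*
$$\frac{1+\kappa}{3+2\kappa-2\kappa^2}.$$

**Proof.** Draw the random angle, and put
$$w=H(L_1,L_2\mid P_1,P_2,T_0),\qquad b=H(L_1,L_2\mid Z).$$
By the chain rule and (7),
$$w\succeq(g+m+3\Lambda)-(2s+3\Lambda)=2m-s. \tag{9}$$

*First pivot.* By (F1) and (8), we may apply the hypothesis to $(L_2,T_2)$ given $Z$. Since $H(U\mid L_1,L_2,T_0,T_1,T_2)\succeq\Lambda$, adding $U$ to the conditioning in $w$ costs only $O(\Delta)$. So (F1) and (F2) give
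$$w\preceq H(L_1,L_2\mid P_1,P_2,T_0,U)\preceq H(L_2\mid P_2,Z)\preceq\kappa H(L_2\mid Z)\le\kappa b. \tag{10}$$

*Second pivot.* Draw $L_3$ from the law of $L$ given $P=Q$. Draw two times $T_3,U'$ from the law of $T$ given $L=L_3$, and call the corresponding points $P_3,Q'$. Put
$$r'=\frac{T_3-U'}{T_3-U},\qquad\sigma'=r'\sigma.$$
As in (1), and up to rounding,
$$z':=Q'+\sigma'(1,V_2)=(1-r')P_3+r'z. \tag{11}$$
Let $Z'=(T_0,U,U',z')$ and $W'=(W,L_3,U')$. Note that $Z'$ determines $\sigma'$.

The pair $(W',\sigma')$ determines $(L_3,Z')$, and $(W',T_1,T_3,\sigma')$ determines $T_2$. Hence
$$H(T_3\mid L_3,Z')\succeq H(T_3,\sigma'\mid W')-\Lambda\succeq H(T_3,T_2\mid W',T_1)-\Lambda\succeq\Lambda.$$
So we may apply the hypothesis to $(L_3,T_3)$ given $Z'$:
$$H(L_3\mid P_3,Z')\preceq\kappa H(L_3\mid Z'). \tag{12}$$

*The right side of (12).* By (11), $(Q',Z')$ determines $V_2$, hence $L_2$, hence $O$. The angle at $Q$ has the same law as the angle at $O$. Precisely, $(L_3,L_1,Q',O,U)$ has the law of $(L_1,L_2,P_1,P_2,T_0)$. Therefore
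$$H(L_3\mid Z')\preceq H(Q'\mid U')+H(L_3\mid Q',O,U)\le s+w.$$

*The left side of (12).* The pair $(L_3,Z')$ determines $Q$ and $Q'$, hence $L_2$ and $O$, hence $L_1$. By (11), $(Z,P_3,U')$ determines $Z'$. Therefore
$$\begin{aligned}H(L_3\mid P_3,Z')&\succeq H(L_1,L_2,L_3\mid Z,P_3,U')\\&\ge H(L_1,L_2,L_3,T_3,U'\mid Z)-H(P_3,U')\\&\succeq(b+m+2\Lambda)-(s+2\Lambda).\end{aligned}$$

Thus $b+m-s\preceq\kappa(s+w)$. Combining this with (10) gives
$$(1-\kappa^2)w\preceq(\kappa+\kappa^2)s-\kappa m.$$
By (9), it follows that $(2+\kappa-2\kappa^2)m\preceq(1+\kappa)s$. Substituting $s=g-m$ finishes the proof. ∎

## 6. The hairbrush

Let $S$ denote the last coordinate of $V$.

**Proposition 5.** *Let $\kappa,c\ge0$. Suppose that, in every dimension $d\ge1$, all grid configurations satisfy*
$$m\preceq u+\kappa H(V\mid S)+c\Lambda. \tag{13}$$
*Then the same holds with $(\kappa,c)$ replaced by $\big(\frac{1+\kappa}{3+\kappa},\frac{\kappa+c}{3+\kappa}\big)$.*

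**Proof.** Draw $L_1,T_0,O,L_2$ as before.

*Step 1: record the size of the angle.* Consider the family consisting of $\mathbb R$ and the intervals $[i\ell,(i+2)\ell)$, where $i\in\mathbb Z$ and $\ell\in\{\delta,2\delta,4\delta,\dots,1\}$. Let $J$ be the shortest member containing $S_1$ and $S_2$, taking the leftmost in case of a tie. Put
$$\rho=\min(1,|J|),\qquad\beta=\mathbb E\log(1/\rho).$$
Then $\rho\le4\max(\delta,|S_1-S_2|)$. So the two rounded lines meet at $O(1/\rho)$ grid times, and
$$H(T_0\mid L_1,L_2)\preceq\beta. \tag{14}$$

Each real number lies in $2k+3$ members of the family, so each of $L_1,L_2$ determines $J$. The point $O$ also determines $J$. Indeed, given $O=o$, the variables $S_1,S_2$ are independent with a common law $\mu$. By Jensen's inequality,
$$H(J\mid O=o)\le2\log\sum_I\mathbb P(J=I\mid O=o)^{1/2}\le2\log\sum_I\mu(I)=2\log(2k+3).$$

We modify the last draws of the random angle. Draw $U,T_1$ from the law of $T_0$ given $(L_1,J)$, and draw $T_2$ from the law of $T_0$ given $(L_2,J)$. These times are still fresh, because each line determines $J$. So (8) holds.

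Each of $(Q,J)$, $(P_1,J)$, $(P_2,J)$ has the law of $(O,J)$. Hence each of $P_1,P_2$ determines $J$. Lemma 3 gives $H(S_1\mid J)\preceq\Lambda-\beta$, so $H(J)\succeq H(S)-\Lambda+\beta$. Therefore
$$H(P_1,P_2)\preceq2H(P)-H(J)\preceq2s+3\Lambda-H(S)-\beta. \tag{15}$$

*Step 2: the hairbrush estimate.* We claim that
$$H(T_0\mid L_2,Q)\preceq u+\beta. \tag{16}$$
Draw a conditionally independent copy $(L_1',T_0')$ of $(L_1,T_0)$ given $(L_2,Q)$. With $Y=(L_1,L_2,T_0)$, we have
$$H(U,T_0'\mid Y)=H(U\mid Y)+H(T_0\mid L_2,Q)\succeq\Lambda+H(T_0\mid L_2,Q). \tag{17}$$

Enlarge $K$ to account for $L_1'$ and the gap $U-T_0'$. This is allowed, because they have the laws of $L_1$ and $U-T_0$. The gap $T_0'-T_0$ may be small, so we track it separately. Let $\eta$ be the least power of $2$ with $\eta\ge\delta+|T_0'-T_0|$, and put
$$\lambda=\frac{T_0'-T_0}{U-T_0'}\qquad(\lambda=0\text{ if }U=T_0').$$
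We bound the left side of (17) by revealing $\lambda$, then $T_0'$, then $U$.

- We have $|\lambda|\le K\eta$, and $\eta$ takes $O(k)$ values. By Lemma 3, $H(\lambda)\preceq\mathbb E\log(\eta/\delta)$.

- Both $L_1$ and $L_1'$ pass through $Q$ and meet $L_2$, so
$$(U-T_0')(V_1'-V_2)=(U-T_0)(V_1-V_2)+O(\delta).$$
Thus $(Y,\lambda)$ determines $V_1'$, by the formula $V_1+\lambda(V_1-V_2)$. By (14),
$$H(T_0'\mid Y,\lambda)\preceq H(L_1'\mid V_1')+H(T_0'\mid L_1',L_2)\preceq u+\beta.$$

- Fix $T_0,T_0'$. If two times $U,\tilde U\ne T_0'$ give the same $[\lambda]$, then $|T_0'-T_0|\,|U-\tilde U|\le\delta$. So $U$ has $O(1/\eta)$ possible values, and $H(U\mid T_0,T_0',\lambda)\preceq\mathbb E\log(1/\eta)$.

The three bounds add up to $\Lambda+u+\beta$. With (17), this proves (16).

*Step 3: lift.* We now condition only on $z$, and store $T_0$ and $\sigma$ in a new coordinate $(t-T_0)/\sigma$. Define a line $\bar L=(\bar A,\bar V)$ in one higher dimension by
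$$\bar A=(A_2,[-T_0/\sigma]),\qquad\bar V=(V_2,\bar S),\qquad\bar S=[1/\sigma].$$
By (F1), $(\bar L,z)$ and $(W,\sigma)$ determine each other. So $H(T_2\mid\bar L,z)\succeq\Lambda$ by (8). Also $|\bar L|\le K^{O(1)}$. Hence the law of $(\bar L,T_2)$ given $z$ has average defect $O(\Delta)$. Writing $\bar P=[\bar L(T_2)]$, we obtain from (13)
$$H(\bar L\mid\bar P,z)\preceq H(\bar L\mid\bar V,z)+\kappa H(\bar V\mid\bar S,z)+c\Lambda. \tag{18}$$

Up to rounding, $\bar P=(P_2,1/r)$. So $(P_1,P_2,r)$ determines $(\bar P,z)$, by (1). Also $(\bar L,T_2,z)$ determines $(W,T_1,T_2)$, by (F2). Now (8) and (15) give
$$H(\bar L\mid\bar P,z)\succeq H(W,T_1,T_2)-H(P_1,P_2)-\Lambda\succeq2m-s+H(S)+\beta.$$

The pair $(\bar V,z)$ determines $V_2$, $\sigma$ and $Q$. So by (16),
$$H(\bar L\mid\bar V,z)\preceq H(L_2\mid V_2)+H(T_0\mid L_2,Q)\preceq2u+\beta.$$

The pair $(\bar S,z)$ determines $\sigma$ and $U$, and together with $Q$ it determines $V_2$. So
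$$H(\bar V\mid\bar S,z)\preceq H(Q\mid U)\le s.$$

Insert these three bounds in (18). The term $\beta$ cancels, leaving
$$2m-s+H(S)\preceq2u+\kappa s+c\Lambda.$$
Substituting $s=g-m$ and $g=u+H(V\mid S)+H(S)$, we get
$$(3+\kappa)m\preceq(3+\kappa)u+(1+\kappa)H(V\mid S)+\kappa H(S)+c\Lambda.$$
Since $H(S)\preceq\Lambda$, the proposition follows. ∎

## 7. Proof of Theorem 1(a) and (b)

We first extract grid configurations from $E$ by the standard covering argument. Each segment of $E$ with slope $V\in[0,1)^d$ spans a time interval with rational endpoints. Outer measure is countably subadditive. So, after a dilation and a translation, there is a set $\Theta\subset[0,1)^d$ of positive outer measure $|\Theta|$ and a bounded function $a$ such that
$$(t,a(V)+tV)\in E\qquad(0\le t\le1,\ V\in\Theta).$$

Let $\gamma>\dim_HE$ and $k_0\ge2$. Cover $E$ by sets $E_k$, $k\ge k_0$, where $E_k$ is a union of at most $2^{k\gamma}$ cubes of side $2^{-k}$. Since $\sum_{k\ge2}k^{-2}<1$, each of these segments spends time at least $k^{-2}$ in some $E_k$. For the same reason, a single $k$ works for a set of slopes of outer measure at least $k^{-2}|\Theta|$. Fix this $k$, and let $N,\delta,\Lambda$ be as in Section 4.

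Choose one such slope from each grid cube of side $\delta$ that contains one, and round the corresponding lines. This gives at least $k^{-2}|\Theta|N^d$ grid lines with distinct slopes. Each is within $O(\delta)$ of $E_k$ at $N/k^2$ or more grid times. Choose $L$ uniformly among these lines, and then $T$ uniformly among those times.

The point $P$ takes $O(N^\gamma)$ values. So, with constants independent of $k$,
$$m=H(L,T)-H(P)\ge(n-\gamma)\Lambda-O(\log k).$$
Moreover,
$$\Delta=O(\log k),\qquad u=0,\qquad g\le(n-1)\Lambda,\qquad H(V\mid S)\le(n-2)\Lambda.$$
Since $k_0$ is arbitrary, we can take $k$ arbitrarily large.

**Part (a).** The hypothesis of Proposition 4 is trivial for $\kappa=1$. For each fixed iterate $\kappa$, letting $k\to\infty$ gives $n-\gamma\le\kappa(n-1)$.

The map $\kappa\mapsto(1+\kappa)/(3+2\kappa-2\kappa^2)$ is positive and increasing on $[0,1]$, and it sends $1$ to $2/3$. So the iterates decrease to a fixed point $\kappa_*\in(0,1)$, which satisfies
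$$2\kappa_*^3-2\kappa_*^2-2\kappa_*+1=0.$$
Equivalently, $x=1/(1-\kappa_*)>1$ satisfies $x^3-4x+2=0$, so $x=\alpha$. Thus $\gamma\ge1+(n-1)/\alpha$.

**Part (b).** Inequality (13) holds for $\kappa=c=1$, because $m\le g=u+H(V\mid S)+H(S)$ and $H(S)\preceq\Lambda$. For each fixed iterate $(\kappa,c)$ of Proposition 5, letting $k\to\infty$ gives $n-\gamma\le\kappa(n-2)+c$.

The iterates converge to $\kappa=\sqrt2-1$ and $c=\kappa/(2+\kappa)=3-2\sqrt2$. Thus
$$\gamma\ge n-(\sqrt2-1)(n-2)-(3-2\sqrt2)=(2-\sqrt2)(n-4)+3.$$

Letting $\gamma$ decrease to $\dim_HE$ proves both parts. ∎
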